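\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title[Exact energy distribution in forced time-dependent oscillators]{Exact energy distribution function in forced time-dependent harmonic oscillators with any number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical system of $N$ harmonic oscillators with arbitrary time-dependent frequencies, couplings and external forces is studied for microcanonical initial conditions. The energy distribution function is derived in closed form, at any time and any initial energy, in terms of one root of an algebraic equation. It is an algebraic function for $N=1$, an elliptic integral for $N=2$ and a hyperelliptic integral for larger $N$. For generic driving all its singularities are found, together with the initial energies at which their number grows from $2$ to $4N$. The distribution is shown to be always unimodal for $N=2$, and for no other $N$. The mean Gibbs entropy is proved never to decrease. The probability of an entropy decrease is bounded with the optimal exponent for every $N$, and the best possible bound is obtained for $N=1$.
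\end{abstract}

\maketitle

\section{Introduction}

When a Hamiltonian depends on time, an ensemble prepared with a sharp energy spreads over a range of energies. The resulting distribution measures the violation of adiabatic invariance and, up to a shift, is the distribution of the work done on the system. It is known exactly in few cases, even for linear systems. Husimi expressed the mean energy of the one-dimensional parametric oscillator through a single adiabaticity parameter~\cite{Husimi}. Robnik and Romanovski found all energy moments for this oscillator~\cite{RR}, and with St\"ockmann showed that the distribution is the arcsine law~\cite{RRS}. Kuzmin and Robnik added an external force~\cite{KR}. They obtained the moments as triple sums and the characteristic function as an infinite series. The distribution itself was derived there only in the limit of small initial energy, where it has two singularities, while histograms for other parameters showed four. Talkner, Morillo, Yi and H\"anggi found the distribution for a sudden change of the two frequencies of an unforced two-dimensional oscillator~\cite{TMYH}. Recently Watanabe and Izumida calculated the mean energy of unforced networks whose springs share a common time dependence~\cite{WI}. Quantum work statistics was treated in~\cite{TBH,NM}. A related question is whether the Gibbs entropy grows on average. Tasaki and Campisi proved that it does for initial distributions decreasing with energy~\cite{Tasaki,Campisi}, a class which excludes the microcanonical one. For microcanonical initial conditions it can decrease in nonlinear systems~\cite{ABR,Seifert}, whereas Seifert found an increase for the sudden quench of an unforced isotropic oscillator~\cite{Seifert}.

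In this paper the energy distribution is found for every forced linear Hamiltonian system that is initially stable, with no adiabatic, small energy or decoupling assumption. Section~\ref{Eq} reduces the final energy to a quadratic polynomial on a sphere. In section~\ref{Mom} the moments of all orders are summed to an algebraic function, equation~(\ref{main}). This identity is the main result, and section~\ref{Dist} inverts it to give the distribution function. The singularities and the small initial energy regime are treated in section~\ref{Sing}. In section~\ref{Ent} the same identity yields the law of entropy increase, and the probability of an entropy decrease is bounded. Three appendices contain the longer proofs.

Several mathematical ingredients are borrowed. Without forcing the problem is that of a homogeneous quadratic form on a sphere, solved by von Neumann~\cite{vN} and studied further by Dunkl {\it et al}~\cite{Dunkl}. In that case (\ref{main}) is the identity of Cifarelli and Regazzini~\cite{CR}. The contour integral~(\ref{char}) is familiar from the spherical model~\cite{BK} and from directional statistics~\cite{KW}. The root $\Lambda$ used below is the function studied by Biane in free probability~\cite{Biane}. To our knowledge the identity~(\ref{main}) with forcing, the distribution function that follows from it, the unimodality and the entropy bounds are new.

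\section{Equations of motion and the final energy}\label{Eq}

Let $X=(q_1,\ldots,q_N,p_1,\ldots,p_N)^T$ and
\begin{equation}\label{H}
 H(X,t)=\frac12X^TK(t)X+F(t)^TX ,
\end{equation}
where the symmetric matrix $K$ and the vector $F$ are piecewise continuous. Subscripts $0$ and $1$ on $K$, $F$ and $X$ refer to the initial time $t_0$ and the final time $t_1$. We assume that $K_0$ is positive definite. The model of~\cite{KR} is $N=1$, $K=\mathrm{diag}(\omega^2(t),1)$, $F=(\tilde\gamma f(t),0)^T$. Hamilton's equations $\dot X=J(KX+F)$, with $J$ the standard symplectic matrix, have the solution
\begin{equation}
 X_1=\Phi X_0+X_f,\qquad X_f=\int_{t_0}^{t_1}\Phi(t_1,t)JF(t)\,dt .
\end{equation}
Here $\Phi=\Phi(t_1,t_0)$ is the transition matrix of the homogeneous system, and $\det\Phi=1$.

The initial ensemble is microcanonical, with energy $E_0>0$ above the minimum of $H$ at $X_e=-K_0^{-1}F_0$. Namely,
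\begin{equation}
 X_0=X_e+\sqrt{2E_0}\,K_0^{-1/2}Ou ,
\end{equation}
where $u$ is uniformly distributed on the unit sphere in $\mathbb{R}^{2N}$ and $O$ is any fixed orthogonal matrix. For $N=1$ this is the ensemble of~\cite{KR}. Averages over $u$ are denoted by $\langle\cdot\rangle$. We choose $O$ to diagonalize $E_0K_0^{-1/2}\Phi^TK_1\Phi K_0^{-1/2}$, and call the eigenvalues $a_1\le\ldots\le a_{2N}$. The final energy is then
\begin{equation}\label{E1}
 E_1=H(X_1,t_1)=\sum_{j=1}^{2N}\left(a_ju_j^2+2b_ju_j\right)+c ,
\end{equation}
where, with $Z=\Phi X_e+X_f$,
\begin{equation}\label{bc}
 b=\sqrt{E_0/2}\;O^TK_0^{-1/2}\Phi^T(K_1Z+F_1),\qquad c=H(Z,t_1).
\end{equation}
The driving enters only through these numbers. When discussing the distribution function we leave aside the trivial case in which $E_1$ is constant on the sphere. Every level set of $E_1$ then has probability zero.

\section{Moments, characteristic function and their summation}\label{Mom}

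We introduce three functions of a complex variable:
\begin{eqnarray}\label{gRT}
 g(\lambda)=\lambda+c+\sum_j\frac{b_j^2}{\lambda-a_j},\qquad
 T(\lambda)=\sum_j\frac{b_j^2}{|\lambda-a_j|^2},\nonumber\\
 R(\lambda)=\prod_{j=1}^{2N}(\lambda-a_j)^{1/2}.
\end{eqnarray}
Terms with $b_j=0$ are omitted from the sums. The square roots are principal, and on the real axis they are taken as limits from above. Since the number of factors is even, $R$ is analytic outside $[a_1,a_{2N}]$, and $R\sim\lambda^N$ at infinity.

For $\xi>0$ and large real $\sigma$, Gaussian integration over $y\in\mathbb{R}^{2N}$ gives
\begin{equation}\label{gauss}
 \fl \frac1{\pi^N}\int dy\,\exp\Big\{-\sigma|y|^2+\xi\sum_j(a_jy_j^2+2b_jy_j)\Big\}
 =\frac{\exp\{\xi g(\sigma/\xi)-\xi c-\sigma\}}{\xi^NR(\sigma/\xi)}\equiv L(\sigma).
\end{equation}
The substitution $y=\sqrt r\,u$ shows that $L$ is the Laplace transform of the continuous function
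\[
 \frac{r^{N-1}}{(N-1)!}\Big\langle\exp\Big\{\xi\sum_j(ra_ju_j^2+2\sqrt r\,b_ju_j)\Big\}\Big\rangle .
\]
As $L$ is analytic and vanishes at infinity, this function equals $(2\pi i)^{-1}\oint e^{\sigma r}L(\sigma)\,d\sigma$ over a large circle. Setting $r=1$ and $\sigma=\xi\lambda$ we get
\begin{equation}\label{char}
 \langle e^{\xi E_1}\rangle=\frac{(N-1)!}{\xi^{N-1}}\oint_C\frac{d\lambda}{2\pi i}\,\frac{e^{\xi g(\lambda)}}{R(\lambda)} ,
\end{equation}
where the circle $C$ encloses $[a_1,a_{2N}]$. By analyticity this holds for complex $\xi\ne0$, and for imaginary $\xi$ it is the characteristic function. Comparing powers of $\xi$, we see that $\oint_Cg^kR^{-1}d\lambda=0$ for $0\le k<N-1$ and that each moment is a single residue:
\begin{equation}\label{moments}
 \langle E_1^m\rangle={m+N-1\choose m}^{-1}\oint_C\frac{d\lambda}{2\pi i}\,\frac{g(\lambda)^{m+N-1}}{R(\lambda)} .
\end{equation}

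The binomial coefficient in~(\ref{moments}) is the one that occurs in the expansion of $(z-E_1)^{-N}$ in powers of $1/z$. Hence, for large $|z|$, the moments sum to a geometric series:
\begin{equation}\label{geom}
 \fl \langle(z-E_1)^{-N}\rangle=\sum_{k=0}^\infty\frac1{z^{k+1}}\oint_C\frac{d\lambda}{2\pi i}\frac{g(\lambda)^k}{R(\lambda)}
 =\oint_C\frac{d\lambda}{2\pi i}\,\frac1{(z-g(\lambda))R(\lambda)} .
\end{equation}
It is shown in~\ref{AppA} that for every $z$ with $\im z\ge0$ there is exactly one number $\Lambda=\Lambda(z)$ such that
\begin{equation}\label{root}
 g(\Lambda)=z,\qquad \im\Lambda\ge0,\qquad T(\Lambda)\le1 .
\end{equation}
It depends continuously on $z$. For $\im z>0$ it is analytic, and it is the only root of $g=z$ in the upper half-plane. For real $z$ it is the root with positive imaginary part if there is one, and otherwise the only real root with $g'\ge0$.

Let $\im z$ be large. Then $z-g$ does not wind around zero along $C$, and its only pole outside $C$ is a simple one at infinity. It therefore has exactly one zero outside $C$, which is $\Lambda(z)\approx z-c$. The last integrand in~(\ref{geom}) is $O(\lambda^{-N-1})$, so on expanding the contour to infinity only this zero contributes. The result is
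\begin{equation}\label{main}
 W(z)\equiv\left\langle\frac1{(z-E_1)^N}\right\rangle=\frac1{g'(\Lambda(z))\,R(\Lambda(z))}=\frac{\Lambda'(z)}{R(\Lambda(z))} .
\end{equation}
Both sides are analytic, so (\ref{main}) holds for all $z$ with $\im z>0$.

\section{Energy distribution function}\label{Dist}

Let $G(z)=\langle(z-E_1)^{-1}\rangle$. On any interval where $G$ has continuous boundary values, the Stieltjes inversion formula gives the distribution function $P(E)=-\pi^{-1}\im G(E+i0)$. Below we exclude the finitely many energies at which $g'(\Lambda(E))=0$ or $\Lambda(E)$ equals some $a_j$. They carry no probability.

For $N=1$ we have $G=W$, and therefore
\begin{equation}\label{P1}
 P(E)=-\frac1\pi\,\im\frac1{g'(\Lambda(E))\,R(\Lambda(E))} .
\end{equation}
For $N\ge2$ we use the elementary integral
\[
 \frac1{z-E_1}=(N-1)\int_z^{z+i\infty}\frac{(z'-z)^{N-2}}{(z'-E_1)^N}\,dz' .
\]
We average it, insert~(\ref{main}) and substitute $\lambda=\Lambda(z')$. The new integrand is analytic in the upper half-plane and is $O(\lambda^{-2})$, so the path may be chosen freely there. Letting $z\to E$ we obtain
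\begin{equation}\label{PN}
 P(E)=-\frac{N-1}\pi\,\im\int_{\Lambda(E)}^{\Lambda(E)+i\infty}\frac{\left(g(\lambda)-E\right)^{N-2}}{R(\lambda)}\,d\lambda .
\end{equation}
Equations~(\ref{P1}) and~(\ref{PN}) give the distribution for all $N$ and all values of the parameters. Moreover, $G^{(N-1)}=(-1)^{N-1}(N-1)!\,W$, so that the derivative of order $N-1$ is algebraic:
\begin{equation}\label{Pder}
 P^{(N-1)}(E)=\frac{(-1)^N(N-1)!}\pi\,\im\frac1{g'(\Lambda(E))\,R(\Lambda(E))} .
\end{equation}
For $b=0$ we have $\Lambda=E-c$, and (\ref{Pder}) becomes von Neumann's formula~\cite{vN}.

Let us write out the case $N=1$ in the notation of~\cite{KR}, where
\[
 x=E_1-\langle E_1\rangle=\tilde A\sin(2\phi+\psi_1)+\tilde B\sin(\phi+\psi_2).
\]
With $u=(\cos\theta,\sin\theta)$ and $\theta=\phi+\psi_1/2+\pi/4$, the variable $x$ takes the form~(\ref{E1}) with
\begin{equation}
 \fl a_{1,2}=\mp\tilde A,\qquad b_{1,2}^2=\tilde B^2(1\mp\eta)/8,\qquad c=0,\qquad \eta=\sin(2\psi_2-\psi_1).
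\end{equation}
Thus the root selected by~(\ref{root}) satisfies the cubic equation
\begin{equation}\label{cubic}
 (\Lambda-x)(\Lambda^2-\tilde A^2)+\frac{\tilde B^2}4(\Lambda+\eta\tilde A)=0 ,
\end{equation}
and the distribution obtained numerically in~\cite{KR} is
\begin{equation}\label{PKR}
 P(x)=-\frac1\pi\,\im\frac{(\Lambda-\tilde A)^{1/2}(\Lambda+\tilde A)^{1/2}}{3\Lambda^2-2x\Lambda-\tilde A^2+\tilde B^2/4} .
\end{equation}
A direct change of variables from $\phi$ to $x$ would instead require a sum over the real roots of a quartic. For $\tilde A=0$ one has $2\Lambda=x+i(\tilde B^2-x^2)^{1/2}$ inside the support, and (\ref{PKR}) is the arcsine law. Equation~(\ref{moments}) gives $\langle x^3\rangle=3\eta\tilde A\tilde B^2/4$, in agreement with~\cite{KR}.

For $N=2$ equation~(\ref{PN}) is an elliptic integral of the first kind, and the forcing enters only through its lower limit. It is proved in~\ref{AppB} that in this case the distribution is {\it unimodal for every driving}: $P$ is nondecreasing up to some energy and nonincreasing after it. It is also shown there that no other $N$ has this property.

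\section{Singularities and the small initial energy regime}\label{Sing}

In this section the driving is generic, meaning that the $a_j$ are distinct and no $b_j$ vanishes. Then $\Lambda(E)\ne a_j$, because $T(\Lambda)\le1$. Wherever $g'(\Lambda(E))\ne0$, the inverse function theorem and~(\ref{Pder}) show that $P$ is analytic. By~\ref{AppA} the remaining energies are
\begin{equation}\label{crit}
 E_*=g(\lambda_*),\qquad \lambda_*\ \mbox{real},\qquad T(\lambda_*)=1 .
\end{equation}
Since $\Lambda(E_*)=\lambda_*$, different $\lambda_*$ give different energies.

Each of these energies is singular. If $g''(\lambda_*)\ne0$, then $g'(\Lambda(z))^2\sim2g''(\lambda_*)(z-E_*)$. The number $R(\lambda_*)$ is real or imaginary, so the leading term of $W$ is imaginary on exactly one side of $E_*$. On that side
\begin{equation}\label{amp}
 |P^{(N-1)}(E)|\sim\frac{(N-1)!}{\pi|R(\lambda_*)|\sqrt{2|g''(\lambda_*)(E-E_*)|}} .
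\end{equation}
This corresponds to a term $|E-E_*|^{N-3/2}$ in $P$, the exponent expected at a nondegenerate stationary point~\cite{KSS}. If $g''(\lambda_*)=0$, we use that $g'=1-T$ on the real axis, so that $g'''=-T''<0$. Then $W\sim\mathrm{const}\,(z-E_*)^{-2/3}$, whose imaginary part is again unbounded.

It remains to count the solutions of~(\ref{crit}). On each of the rays $\lambda<a_1$ and $\lambda>a_{2N}$ the function $T$ is monotone with range $(0,\infty)$, which gives two solutions. On each gap $(a_j,a_{j+1})$ it is strictly convex and diverges at both ends. By section~\ref{Eq}, $a_j=E_0\hat a_j$ and $b_j=\sqrt{E_0}\,\hat b_j$, where $\hat a_j$ and $\hat b_j$ do not depend on $E_0$. The minimum of $T$ on the gap is therefore $\mathcal{E}_j/E_0$, where
\begin{equation}\label{thr}
 \mathcal{E}_j=\min_{\hat a_j<\mu<\hat a_{j+1}}\sum_{k=1}^{2N}\frac{\hat b_k^2}{(\mu-\hat a_k)^2},\qquad j=1,\ldots,2N-1 .
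\end{equation}
Consequently the number of singular points of $P$ is exactly
\begin{equation}\label{count}
 2+2\,\#\{j:\mathcal{E}_j<E_0\}+\#\{j:\mathcal{E}_j=E_0\}.
\end{equation}
It equals $2$ on the whole interval $0<E_0<\min\mathcal{E}_j$, and $4N$ for $E_0>\max\mathcal{E}_j$. The loss of stationary points on the sphere as the linear term grows is the mechanism known in spin glass theory as topology trivialization~\cite{FLD}.

For $N=1$ the minimum of $T$ on the gap is $(|b_1|^{2/3}+|b_2|^{2/3})^3/(a_2-a_1)^2$. Thus for $\tilde A,\tilde B>0$ and $|\eta|<1$ there are four singularities if and only if
\begin{equation}\label{astroid}
 \tilde B^2\left[(1-\eta)^{1/3}+(1+\eta)^{1/3}\right]^3<32\tilde A^2 .
\end{equation}
There are three in the case of equality and two otherwise. The histograms of~\cite{KR} with $\tilde A=\tilde B$ satisfy~(\ref{astroid}), and the one with $\tilde B=100\tilde A$ does not.

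Finally, let $j$ be even and $E_0>\mathcal{E}_j$. Between the two singular energies belonging to this gap, both $\Lambda$ and $R(\Lambda)$ are real. By~(\ref{Pder}), $P$ is there a polynomial of degree at most $N-2$. For $N=2$, moving the path in~(\ref{PN}) to the real axis gives the constant $P=\pi^{-1}\int_{a_3}^{a_4}d\lambda/|R(\lambda)|$. The plateau of the unforced problem~\cite{Dunkl} thus keeps its height under forcing for as long as it exists.

\section{Change of the Gibbs entropy}\label{Ent}

We now allow any driving with positive definite $K_1$, and measure $E_1$ from the minimum of the final Hamiltonian. Then $a_j>0$ and
\begin{equation}
 E_1=\sum_ja_j(u_j+v_j)^2,\qquad v_j=b_j/a_j .
\end{equation}
The quantity $E_r=E_0|v|^2$ is the initial energy of the orbit that ends at this minimum. The Gibbs entropy is the logarithm of the volume $(2\pi E)^N/(N!\sqrt{\det K})$ enclosed by the energy shell. Since $\det\Phi=1$, its change along an orbit is
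\begin{equation}
 \Delta S=N\ln\frac{E_1}{E_s},\qquad E_s=\Big(\prod_ja_j\Big)^{1/2N}=E_0\left(\frac{\det K_1}{\det K_0}\right)^{1/2N}.
\end{equation}
For $N=1$, $e^{\Delta S}$ is the ratio of the final action to the initial one.

In the present case $T(0)=|v|^2$ and
\[
 g(\lambda)=\lambda\Big(1-\sum_j\frac{a_jv_j^2}{a_j-\lambda}\Big).
\]
Put $\tau=0$ if $|v|\le1$, and otherwise let $\tau$ be the positive root of $\sum_ja_jv_j^2/(a_j+\tau)=1$. In both cases $g(-\tau)=0$, $T(-\tau)\le1$, and $T<1$ on $(-\infty,-\tau)$. So $g$ maps this ray monotonically onto the negative axis, and its inverse is $\Lambda$. Equation~(\ref{main}) becomes
\begin{equation}\label{neg}
 \fl \langle(E_1-z)^{-N}\rangle=\frac1{g'(-r)D(r)},\qquad z=g(-r),\quad r>\tau,\qquad D(r)=\prod_j(a_j+r)^{1/2}.
\end{equation}
For $|v|<1$ we may let $r\to0$, which gives the exact relation
\begin{equation}\label{IFT}
 \langle e^{-\Delta S}\rangle=\frac{E_0}{E_0-E_r},\qquad E_r<E_0 .
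\end{equation}
With forcing its right-hand side exceeds one, so it does not fix the sign of $\langle\Delta S\rangle$.

To find the sign we integrate~(\ref{neg}) over $z<0$. For $N\ge2$ this gives
\begin{equation}\label{newton}
 \langle E_1^{1-N}\rangle=(N-1)\int_\tau^\infty\frac{dr}{D(r)} ,
\end{equation}
which is the classical formula for the potential of an ellipsoidal shell~\cite{Kellogg}, here in dimension $2N$. The geometric mean is superadditive, so $D(r)\ge(r+E_s)^N$. Hence
\begin{equation}\label{expo}
 \left\langle e^{-(1-1/N)\Delta S}\right\rangle\le(1+\tau/E_s)^{1-N}\le1 .
\end{equation}
The first inequality is an equality when all $a_j$ coincide. The factor $1-1/N$ cannot be increased. Indeed, for equal $a_j$ and small $v$,
\[
 \langle e^{-\kappa\Delta S}\rangle=\langle|u+v|^{-2N\kappa}\rangle=1+\kappa(N\kappa+1-N)|v|^2+O(|v|^3).
\]
For $N=1$ we integrate~(\ref{neg}) from $z=-M$ to $0$ and let $M\to\infty$, using $\Lambda(-M)=-M+O(1)$. The result is
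\begin{equation}\label{S1}
 \langle\Delta S\rangle=\ln\frac{\left(\sqrt{a_1+\tau}+\sqrt{a_2+\tau}\right)^2}{4\sqrt{a_1a_2}} .
\end{equation}
In particular the force has no effect on the mean entropy of a single oscillator as long as $E_r\le E_0$. The numerator in~(\ref{S1}) is at least $4D(\tau)\ge4(\tau+E_s)$. Together with Jensen's inequality applied to~(\ref{expo}), this proves that for every $N$ and every driving
\begin{equation}\label{second}
 \langle\Delta S\rangle\ge N\ln(1+\tau/E_s)\ge0 .
\end{equation}
By the concavity of the logarithm, (\ref{second}) implies the inequality $\langle E_1\rangle\ge E_s$, known for the unforced oscillator from~\cite{Husimi,RR}.

Individual orbits can still lose entropy. Let $\Pi(s)$ be the probability that $\Delta S\le-s$, where $s>0$. It is proved in~\ref{AppC} that
\begin{equation}\label{tail}
 \Pi(s)\le\exp\left(-\frac{2N-1}{2N+1}\,s\right).
\end{equation}
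No bound of the form $\mathrm{const}\,e^{-\kappa s}$ with larger $\kappa$ holds for all drivings. For $N=1$ the best possible bound is $\Pi(s)\le\alpha/\pi$, where $\alpha$ is determined by
\begin{equation}\label{sharp}
 \frac4{3\sqrt3}\,\sin\alpha\,(1-\cos\alpha)=e^{-s},\qquad 0<\alpha<\frac{2\pi}3 .
\end{equation}
For each $s$ it is attained by a sudden change of the frequency and the force. Letting $s\to0$ we find that the supremum, over all drivings, of the fraction of orbits whose action decreases is $2/3$.

\section{Conclusions}

The energy distribution of a forced time-dependent linear system, started from a microcanonical ensemble, has been obtained in closed form for any number of degrees of freedom. The moment of order $-N$ about a complex energy is the algebraic function~(\ref{main}), and the distribution follows from it by at most one integration. For one degree of freedom, (\ref{PKR}) and~(\ref{astroid}) replace the histograms and the small energy approximation of~\cite{KR} by exact statements. For general $N$ the same identity gives the number and the form of the singularities, the unimodality at $N=2$ and the law of entropy increase. Two questions remain open. One is the best prefactor in~(\ref{tail}) for $N\ge2$. The other is the distribution for an ensemble on a single invariant torus, which for $N\ge2$ differs from the microcanonical ensemble.

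\appendix

\section{The root $\Lambda(z)$}\label{AppA}

The arguments are those of~\cite{Biane}, specialized to a finite sum. If $b=0$, then $\Lambda=z-c$ and there is nothing to prove, so let $b\ne0$. From~(\ref{gRT}),
\begin{eqnarray}
 \im g(\lambda)=(1-T(\lambda))\,\im\lambda ,\label{A1}\\
 g(\lambda)-g(\mu)=(\lambda-\mu)\Big[1-\sum_j\frac{b_j^2}{(\lambda-a_j)(\mu-a_j)}\Big].\label{A2}
\end{eqnarray}
Suppose that $\lambda\ne\mu$ both satisfy~(\ref{root}). Then the sum in~(\ref{A2}) equals one. This sum is the Hermitian product of the vectors with components $b_j/(\lambda-a_j)$ and $b_j/(\bar\mu-a_j)$, both of length at most one. By the equality case of the Cauchy--Schwarz inequality the vectors coincide, so $\lambda=\bar\mu$. Both numbers have nonnegative imaginary parts, hence they are real and equal. This contradiction proves uniqueness. In the same way, if $T(\lambda)\le1$, then $g'(\lambda)=1-\sum_jb_j^2/(\lambda-a_j)^2$ vanishes if and only if $\lambda$ is real and $T(\lambda)=1$.

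For $\im z>0$, clearing the denominators turns $g(\lambda)=z$ into a monic polynomial equation without real roots. The number of its roots in the upper half-plane is therefore independent of $z$. It is not zero, because for large $\im z$ there is a root close to $z-c$. By~(\ref{A1}) any such root has $T<1$. It is thus unique and simple, and depends analytically on $z$.

Now let $z$ tend to a real $E$. The root stays bounded, since $|z-\Lambda-c|\le|b|\sqrt{T(\Lambda)}\le|b|$. It stays away from the poles of $g$, since $T(\Lambda)\le1$. Every limit point satisfies~(\ref{root}) with $z=E$, so uniqueness gives both the existence of $\Lambda(E)$ and the continuity of $\Lambda$. Finally, a nonreal root of $g=E$ has $T=1$ by~(\ref{A1}), and $g'=1-T$ on the real axis. This gives the selection rule stated after~(\ref{root}).

\section{Unimodality for two degrees of freedom}\label{AppB}

Let $N=2$, $\epsilon>0$ and $P_\epsilon(E)=-\pi^{-1}\im G(E+i\epsilon)$. The densities $P_\epsilon$ converge weakly to $P$ as $\epsilon\to0$, and weak limits of unimodal distributions are unimodal~\cite{DJ}. It therefore suffices to treat $P_\epsilon$.

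Put $\lambda=\Lambda(E+i\epsilon)$, $Y=\im\lambda>0$, $w_0=1-T(\lambda)>0$, $d_0=1$, and for $j=1,\ldots,4$
\[
 \fl \theta_j=\arg(\lambda-a_j)\in(0,\pi),\qquad w_j=\frac{b_j^2}{|\lambda-a_j|^2},\qquad d_j=1-e^{-2i\theta_j}=\frac{2iY}{\lambda-a_j}.
\]
Differentiation of~(\ref{gRT}) gives
\begin{equation}\label{B1}
 \fl g'=\sum_{j=0}^4w_jd_j\equiv\rho e^{i\gamma},\qquad
 g''=\frac1{iY}\sum_{j=0}^4w_jd_j(1-d_j),\qquad
 \frac{R'}R=\frac1{4iY}\sum_{j=1}^4d_j .
\end{equation}
All $d_j$ have positive real parts, so $\rho>0$ and we take $|\gamma|<\pi/2$. Since $G'=-W$, equation~(\ref{main}) yields
\[
 P_\epsilon'(E)=-\frac{\sin\Theta}{\pi\rho|R|},\qquad \Theta=\gamma+\frac12\sum_{j=1}^4\theta_j .
\]
As $\arg d_j=\pi/2-\theta_j$ for $j\ge1$, we have
\[
 \min(0,\pi/2-\max\theta_j)\le\gamma\le\max(0,\pi/2-\min\theta_j),
\]
and hence $0<\Theta<2\pi$. We shall show that $\partial_E\Theta<0$ whenever $\Theta=\pi$. Then $P_\epsilon'$ changes sign at most once, from positive to negative, as required.

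Write $d_je^{-i\gamma}=x_j+iy_j$, so that $\sum w_jx_j=\rho$ and $\sum w_jy_j=0$. Here $x_0=\cos\gamma$, $y_0=-\sin\gamma$, and for $j\ge1$
\[
 x_j=\cos\gamma+\cos\varphi_j,\qquad y_j=\sin\varphi_j-\sin\gamma,\qquad \varphi_j=\pi-2\theta_j-\gamma .
\]
Let $k+il=\frac14\sum_{j=1}^4e^{i\varphi_j}$. From $\partial_E\Theta=\im[(g''/g'+R'/R)/g']$ and~(\ref{B1}) we find
\begin{eqnarray}\label{B2}
 -Y\rho^2\partial_E\Theta&=&\sum_{j=0}^4w_j\left[(2\cos\gamma+k)x_j-x_j^2+y_j^2\right]\nonumber\\
 &=&w_0+\sum_{j=0}^4w_j\left[kx_j+2y_j^2+(\sin\gamma-l)y_j\right].
\end{eqnarray}
In the second line we used $2x_j\cos\gamma-x_j^2=y_j^2+2y_j\sin\gamma+\delta_{j0}$. We also changed the coefficient of $y_j$, which is allowed because $\sum w_jy_j=0$.

If $\Theta=\pi$, then $\sum\varphi_j=0$. Expanding $e^{-2i\varphi}\prod_j(e^{i\varphi}-e^{i\varphi_j})$ then gives, for all real $\varphi$,
\[
 16\prod_{j=1}^4\sin\frac{\varphi-\varphi_j}2=2\cos2\varphi-8k\cos\varphi+8l\sin\varphi+\mathrm{const}.
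\]
Subtracting the value at $\varphi=\varphi_j$ from the value at $\varphi=\pi-\gamma$ we obtain
\[
 kx_j+\frac12y_j^2+(\sin\gamma-l)y_j=2\prod_{m=1}^4\sin\theta_m\equiv\nu>0,\qquad j\ge1 .
\]
Equation~(\ref{B2}) becomes
\begin{equation}
 \fl -Y\rho^2\partial_E\Theta=w_0\left(1+k\cos\gamma+l\sin\gamma+\sin^2\gamma\right)+\sum_{j=1}^4w_j\Big(\nu+\frac32y_j^2\Big).
\end{equation}
Since $k^2+l^2\le1$, the coefficient of $w_0$ is positive if $\gamma\ne0$. If $\gamma=0$, then $|\varphi_j|<\pi$ and $k>-1$, so it is positive again. This completes the proof.

For $N=1$ the arcsine law is not unimodal. For $N\ge3$ take identical oscillators, suddenly double the stiffness of one of them and apply a constant force to it. Then $E_1/E_0=(u_1+v)^2+\mathrm{const}$, with $v$ arbitrary. The density of $u_1$ is proportional to $\varrho(u_1)=(1-u_1^2)_+^{N-3/2}$. The density of $(u_1+v)^2$ at the point $r^2$ is thus proportional to $[\varrho(r-v)+\varrho(r+v)]/r$, which diverges as $r\to0$ when $0<v<1$. As $v\to1$ at fixed $r\in(0,2)$ it tends to $r^{N-5/2}(2-r)^{N-3/2}$, which increases for small $r$. For $v$ close to one the density therefore falls and later rises, and is not unimodal.

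\section{Probability of an entropy decrease}\label{AppC}

Let $n=2N$ and let $B$ be the unit ball in $\mathbb{R}^n$. The event $\Delta S\le-s$ means that $u$ lies in the ellipsoid
\[
 Q=\Big\{y:\sum_ja_j(y_j+v_j)^2\le E_se^{-s/N}\Big\},\qquad |Q|=e^{-s}|B| .
\]
We may assume that $\Pi(s)>0$.

We use the affine isoperimetric inequality~\cite[section 10.5]{Schneider}. It states that any convex body $V\subset\mathbb{R}^n$, with Gauss curvature $\mathcal{K}$ defined almost everywhere on its boundary, satisfies
\begin{equation}\label{aff}
 \frac1{|\partial B|}\int_{\partial V}\mathcal{K}^{1/(n+1)}dA\le\left(\frac{|V|}{|B|}\right)^{(n-1)/(n+1)} .
\end{equation}
Take $V=B\cap Q$. The part of the unit sphere interior to $Q$ belongs to $\partial V$, has $\mathcal{K}=1$ and has relative area $\Pi(s)$. Since $|V|\le e^{-s}|B|$, inequality~(\ref{tail}) follows. Similar comparisons of surface measure and volume are used in harmonic analysis~\cite{Oberlin}.

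To see that the exponent is optimal we use the ellipsoids that circumscribe spherical caps in the ellipsoid method~\cite{BGT}. For $-1/n<\cos\alpha<1$ and $0<\alpha<\pi$ put
\[
 m=\frac{1+n\cos\alpha}{n+1},\qquad h=\frac{n(1-\cos\alpha)}{n+1},\qquad w=\frac{n\sin\alpha}{\sqrt{n^2-1}}>h .
\]
Start from $N$ oscillators of unit frequency, with $u_1=q_1/\sqrt{2E_0}$. Suddenly change the frequency of the first one to $w/h$, and shift its equilibrium to $m\sqrt{2E_0}$ by a force. Then $E_s=E_0(w/h)^{1/N}$ and
\[
 \fl \frac{E_1}{E_0w^2}-1=\frac{(u_1-m)^2}{h^2}+\frac{1-u_1^2}{w^2}-1=\left(\frac1{h^2}-\frac1{w^2}\right)(u_1-1)(u_1-\cos\alpha).
\]
For $e^{-s}=hw^{n-1}$ the event $\Delta S\le-s$ is therefore exactly the cap $u_1\ge\cos\alpha$. As $\alpha\to0$, $e^{-s}$ is of order $\alpha^{n+1}$ and $\Pi(s)$ is of order $\alpha^{n-1}$, so the exponent in~(\ref{tail}) cannot be increased. For $n=2$ we have $\Pi(s)=\alpha/\pi$, and $e^{-s}=hw$ is equation~(\ref{sharp}).

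It remains to show that for $n=2$ no driving gives a larger probability. A nonzero trigonometric polynomial of degree two has at most four zeros, so the unit circle meets $Q$ in at most two closed arcs. Put $\beta=\min(\pi\Pi(s),2\pi/3)$. After shortening the arcs to total length $2\beta$ and choosing the origin of the angle, we may write them as
\[
 [0,\ell],\qquad[\ell+\delta,2\beta+\delta],\qquad \beta\le\ell\le2\beta,\quad 0\le\delta\le2\pi-2\beta .
\]
A single arc corresponds to $\ell=2\beta$, $\delta=0$. For $0\le\chi\le\ell-\beta$ the points $\chi$ and $\chi+\beta$ lie in the first arc. As $\chi$ varies, the intervals $[\chi+2\beta,\chi+2\pi-\beta]$ cover $[2\beta,\ell+2\pi-2\beta]$, which meets the second arc. Thus $Q$ contains three points that divide the circle into arcs $\vartheta_1,\vartheta_2,\vartheta_3\ge\beta$.

The triangle with these vertices has area $2\prod_i\sin(\vartheta_i/2)$. The logarithm of this expression is concave, so on the simplex $\vartheta_i\ge\beta$, $\sum\vartheta_i=2\pi$ it is smallest at the vertices, where two of the arcs equal $\beta$. The area is therefore at least $\sin\beta\,(1-\cos\beta)$. A triangle inside an ellipse occupies at most the fraction $3\sqrt3/(4\pi)$ of its area, and $|Q|=\pi e^{-s}$. Hence
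\begin{equation}
 \frac4{3\sqrt3}\,\sin\beta\,(1-\cos\beta)\le e^{-s}<1 .
\end{equation}
The left-hand side increases from $0$ to $1$ on $[0,2\pi/3]$. So $\beta\le\alpha<2\pi/3$, with $\alpha$ given by~(\ref{sharp}), and $\Pi(s)=\beta/\pi\le\alpha/\pi$. The limiting value $2/3$ agrees with Babenko's result that a trigonometric polynomial of degree two with zero mean can be negative on at most two thirds of the circle~\cite{Babenko}.

\end{document}
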